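\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}

\title{A short proof of Borcea's $2$-variance conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
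We give a short, self-contained proof of Borcea's $2$-variance conjecture,
including the case of equality. No degree requires computer verification.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Several old questions about the critical points of polynomials have been
answered in the last few months.
\begin{itemize}
\item Sendov's conjecture was proved with computer assistance by Mazur
\cite{Maz26}, and Tao \cite{Tao26} simplified the argument. Proofs that need
no computer are now known; see Borrego-Morell \cite{BM26} and the references
there.

\item Zhang \cite{Zha26a} proved the quadratic Tang--Zhang inequality, in which
the distance to the nearest critical point is replaced by an average over all
critical points.

\item Zhang \cite{Zha26b} and Bouthat and Fallat \cite{BF26} proved Borcea's
$2$-variance conjecture, in which the radius of a disk containing the zeros is
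replaced by their standard deviation.
\end{itemize}
Both proofs of the last result leave a long range of degrees to a computer.
The purpose of this paper is to show that a few pages of elementary
inequalities suffice.

For a complex polynomial $P$ with zeros $z_1,\ldots,z_n$, listed according to
multiplicity, write
\[
 \sigma_p(P)=\min_{c\in\C}\Bigl(\frac1n\sum_{j=1}^n|z_j-c|^p\Bigr)^{1/p}
 \qquad(1\le p<\infty).
\]
When $p=2$, the minimum is attained at the centroid $c_P$ of the zeros.
The following problem of Borcea is recorded in \cite[Conjecture~1]{KPPSS11}.

\begin{conjecture}[Borcea]\label{conj:borcea}
If $\deg P\ge2$ and $p\ge1$, then each closed disk of radius $\sigma_p(P)$
centered at a zero of $P$ contains a zero of $P'$.
\end{conjecture}

For $p=2$, polynomials with at most three distinct zeros were treated in
\cite{KPPSS11}. The general case has been obtained in the following ways.
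\begin{itemize}
\item Zhang \cite{Zha26b} argues analytically for $n>100000$, and covers
$4\le n\le100000$ by a certificate with $33671$ boxes.

\item Bouthat and Fallat \cite{BF26} argue analytically for $n\ge2048$, and
cover $4\le n\le2047$ by $178274$ certified regions.

\item An \cite{An26} proves a stronger inequality, which also contains the
result of \cite{Zha26a}. That paper has over ninety pages, and the degrees
$7\le n\le40$ need a computer check of $5694$ rectangles.
\end{itemize}
It is also reported in \cite[\S1]{An26} that Zhang has since settled the
stronger case $p=1$. We have not seen that work and make no use of it.

We give a new proof for $p=2$.

\begin{thm}\label{thm:main}
Let $a$ be a zero of a complex polynomial $P$ of degree $n\ge2$. Then
\begin{equation}\label{eq:main}
 \min_{P'(\zeta)=0}|a-\zeta|\le\sigma_2(P).
\end{equation}
Equality holds if and only if $P$ is a constant multiple of $(z-c)^n-\omega$
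for some $c,\omega\in\C$. In particular, the bound is sharp in every degree.
\end{thm}

The equality case can also be read off from \cite[Theorem~1.2]{An26}, so the
novelty lies in the proof. Because
$\sigma_2(P)^2=n^{-1}\sum_j|z_j|^2-|c_P|^2$, the theorem contains Sendov's
conjecture in the strict form proposed by Phelps and Rodriguez \cite{PR72}.

\begin{cor}
Suppose that $P$ has degree $n\ge2$, has all its zeros in the closed unit disk,
and is not a constant multiple of $z^n-\omega$ with $|\omega|=1$. Then each zero
of $P$ is at distance less than $1$ from a critical point.
\end{cor}

\medskip
\noindent\textbf{Sketch of the proof.}
Take $c_P=0$ and $\sigma_2(P)=1$, and suppose that the numbers
$q_j=1/(a-\zeta_j)$, formed from the critical points $\zeta_j$, lie in the
closed unit disk. Let $\mu$ be the mean of the $q_j$, and $s$ the mean of the
$|q_j|^2$. For any $h\in\C$, the value $P(a-h)$ is bounded above by the
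arithmetic--geometric mean inequality, and it is also an explicit multiple of
\[
 \int_0^1\prod_{j=1}^{n-1}(1-thq_j)\dd t.
\]
The proof in \cite{Zha26b} takes $h=a$, and so has to control the three
parameters $a$, $|\mu|$, $s$ in each degree. We take
\[
 h=\bar\mu/s\quad\text{if }s<1-\tfrac1n,
 \qquad
 h=\bar\mu\quad\text{if }s\ge1-\tfrac1n.
\]
With either choice the numbers $hq_j$ have a real mean $\lambda\in[0,1]$, and
Proposition~\ref{prop:integral} bounds the normalized integral from below in
terms of $\lambda$ alone. The two bounds are compatible only when $\lambda=1$,
and then all critical points coincide.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} fixes the normalization, and
Section~\ref{sec:moments} supplies the upper bounds.
Section~\ref{sec:integral} states the lower bound and proves the pointwise
comparison behind it. The lower bound is established for $n\ge5$ in
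Section~\ref{sec:large} and for $n\le4$ in Section~\ref{sec:small}.
Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Acknowledgments and AI tools disclosure.}
Several ingredients come from earlier work, although all of them are proved
here. The coordinates $q_j$ and the integral representation are those of Mazur
and Tao \cite{Maz26,Tao26}. Lemma~\ref{lem:moments} rearranges estimates from
\cite[Lemmas~3.1 and~6.6]{Zha26b} and \cite[Lemma~2.2]{BF26}. A variable
endpoint of integration, as in Lemma~\ref{lem:upper}, is used in
\cite{BF26,An26}. According to \cite[\S1]{An26}, Tomov integrates along a path
through the conjugate reciprocal mean in a proof of the quadratic Tang--Zhang
inequality; we know that work only at second hand. Comparing the product with
the power of its mean factor, and the constant $5/3$, appear in
\cite[Lemma~5.1]{Zha26a}. Integrals close to those of Section~\ref{sec:large}
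are estimated by other means in \cite{BM26}. The use of the sign of the
quadratic coefficient in Section~\ref{sec:small} follows \cite[\S7.1]{Zha26b}.
What we add is Proposition~\ref{prop:integral}, the form of the comparison in
Lemma~\ref{lem:comparison}, and the choice between two endpoints according to
the size of $s$.

This paper was written by an AI system. It has not been checked in a proof
assistant.

\section{Reduction and notation}\label{sec:notation}

Put $m=n-1$, and let $\E$ denote the average over $1\le j\le m$. If
$\sigma_2(P)>0$, then after an affine change of variable and division by the
leading coefficient we have
\begin{equation}\label{eq:normalization}
 P(z)=\prod_{j=1}^n(z-z_j),\qquad z_n=a,\qquad
 \sum_{j=1}^nz_j=0,\qquad\sum_{j=1}^n|z_j|^2=n.
\end{equation}
The critical points $\zeta_1,\ldots,\zeta_m$ then satisfy
\begin{equation}\label{eq:critical}
 \E\zeta_j=0,\qquad\E|\zeta_j|^2\le1.
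\end{equation}
This is a weak form of Schoenberg's inequality, which was proved by Pereira
\cite{Per03} and Malamud \cite{Mal05}. The matrix method gives the weak form
at once. Let $M$ be the $n\times n$ matrix with diagonal entries
$M_{jj}=(1-1/n)z_j$ and off-diagonal entries $M_{jk}=-z_j/n$. It is a rank-one
perturbation of $\operatorname{diag}(z_1,\ldots,z_n)$, so
\[
 \det(zI-M)=P(z)\Bigl(1+\frac1n\sum_{j=1}^n\frac{z_j}{z-z_j}\Bigr)
 =\frac{zP'(z)}n.
\]
Thus the eigenvalues of $M$ are $0,\zeta_1,\ldots,\zeta_m$. The trace of $M$ is
zero, and unitary triangularization gives
$\sum_j|\zeta_j|^2\le\sum_{j,k}|M_{jk}|^2=m$. This is \eqref{eq:critical}.

We call $(P,a)$ a \emph{normalized pair} if \eqref{eq:normalization} holds and
$|a-\zeta_j|\ge1$ for all $j$. Our task is to show that $P(z)=z^n-a^n$ for
every such pair.

\medskip
\noindent\textbf{Notation.}
As in \cite{Zha26b}, we attach the following quantities to a normalized pair.
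\begin{itemize}[leftmargin=*,itemsep=3pt]
\item $q_j:=1/(a-\zeta_j)$ for $1\le j\le m$, so that $0<|q_j|\le1$.
\item $\mu:=\E q_j$.
\item $s:=\E|q_j|^2$, so that $0<s\le1$ and $s-|\mu|^2=\E|q_j-\mu|^2\ge0$.
\end{itemize}
For arbitrary $\theta_1,\ldots,\theta_m\in\C$ we also write
\[
 S(\theta_1,\ldots,\theta_m):=(m+1)\int_0^1\prod_{j=1}^m(1-t\theta_j)\dd t.
\]

\section{Reciprocal moments and a product bound}\label{sec:moments}

The first lemma bounds the distance from the centroid to each of our two
evaluation points.

\begin{lem}\label{lem:moments}
For a normalized pair,
\begin{equation}\label{eq:moment-one}
 s\,\Bigl|a-\frac{\bar\mu}s\Bigr|^2\le(1-s)\frac{|\mu|^2}s.
\end{equation}
If $s\ge m/n$, then also
\begin{equation}\label{eq:moment-two}
 n\,|a-\bar\mu|^2\le\frac{m(1-s)}s.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:critical}, $\E q_j^{-1}=a$ and $\E|q_j|^{-2}\le|a|^2+1$.
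The first relation gives
\begin{equation}\label{eq:defect}
 a-\bar\mu=\E\,\frac{1-|q_j|^2}{q_j}.
\end{equation}
The Cauchy--Schwarz inequality with the nonnegative weights $1-|q_j|^2$ now
yields
\[
 |a-\bar\mu|^2\le\E\bigl(1-|q_j|^2\bigr)\,\E\bigl(|q_j|^{-2}-1\bigr)
 \le(1-s)|a|^2.
\]
This is equivalent to \eqref{eq:moment-one}, because
\[
 |sa-\bar\mu|^2-(1-s)|\mu|^2=s\bigl(|a-\bar\mu|^2-(1-s)|a|^2\bigr).
\]

Suppose that $s\ge m/n$. The weights sum to $m(1-s)\le m/n$, so
$|q_j|^2\ge1/n$ for each $j$. Hence \eqref{eq:defect} gives
$|a-\bar\mu|^2\le n(1-s)^2$. Since $s\ge m/n\ge1/2$, we have
$n^2s(1-s)\le m$, and \eqref{eq:moment-two} follows.
\end{proof}

\begin{lem}\label{lem:upper}
For a normalized pair and any $h\in\C$,
\begin{equation}\label{eq:upper}
 |h|^2+\frac ms\,|S(hq_1,\ldots,hq_m)|^{2/m}\le n\bigl(1+|a-h|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Substitute $P'(a-th)=n\prod_jq_j^{-1}(1-thq_j)$ into
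$P(a-h)=-h\int_0^1P'(a-th)\dd t$. Cancelling the factor $-h$ from this
identity of polynomials in $h$, we get
\[
 S(hq_1,\ldots,hq_m)=\prod_{j=1}^mq_j\,\prod_{j=1}^m(a-h-z_j).
\]
The arithmetic--geometric mean inequality, applied to each product, gives
\[
 \frac ms\,|S(hq_1,\ldots,hq_m)|^{2/m}\le\sum_{j=1}^m|a-h-z_j|^2.
\]
By \eqref{eq:normalization}, the last sum equals $n(1+|a-h|^2)-|h|^2$.
\end{proof}

\section{Integral estimates}\label{sec:integral}

The lower bound that we shall play against \eqref{eq:upper} is a statement
about arbitrary complex numbers.

\begin{prop}\label{prop:integral}
Let $m\ge1$, and let $\theta_1,\ldots,\theta_m\in\C$ have mean
$\lambda\in[0,1]$. Write $S=S(\theta_1,\ldots,\theta_m)$.
\begin{enumerate}
\item If $\E|\theta_j|^2\le\lambda$, then $\Rea S\ge1$.
\item If $|\theta_j|^2\le\lambda$ for every $j$, then
$\Rea S\ge e^{(1-\lambda)/2}$.
\end{enumerate}
\end{prop}

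The proof takes up this section and the next two. Put $\delta=1-\lambda$ and
$w_j=\theta_j-\lambda$. Under either hypothesis,
\begin{equation}\label{eq:w}
 \E w_j=0,\qquad\E|w_j|^2\le\lambda\delta.
\end{equation}
If $\lambda=0$ or $\lambda=1$, then all $w_j$ vanish, and $S=m+1$ or $S=1$,
respectively. Both assertions hold in these cases, so from now on
$0<\lambda<1$. The exponential series and $\sqrt e<5/3$ give
\begin{equation}\label{eq:exp}
 e^{\delta/2}\le1+\frac\delta2+\Bigl(\sqrt e-\frac32\Bigr)\delta^2
 \le1+\frac\delta2+\frac{\delta^2}6,
\end{equation}
and in (ii) we shall show that $\Rea S$ is at least the last expression.

For $0\le t\le1$, define
\begin{gather*}
 f_j=1-t\theta_j,\qquad F=\prod_{j=1}^mf_j,\qquad F_j=\prod_{k\ne j}f_k,\\
 D=1-\lambda t,\qquad H=D^2+\lambda\delta t^2=\delta+\lambda(1-t)^2.
\end{gather*}
Both $D$ and $H$ are positive. Since $f_j=D-tw_j$, \eqref{eq:w} shows that
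\begin{equation}\label{eq:f}
 \E f_j=D,\qquad\E|f_j|^2\le H.
\end{equation}

\begin{lem}\label{lem:comparison}
Let $m\ge2$. Set $\kappa=5/3$ under hypothesis \textup{(i)} of
Proposition~\ref{prop:integral}, and $\kappa=1$ under hypothesis \textup{(ii)}.
Then
\begin{equation}\label{eq:comparison}
 |F-D^m|\le\kappa\,(H^{m/2}-D^m)\qquad(0\le t\le1).
\end{equation}
\end{lem}

\begin{proof}
\step{Step 1. Products with a factor removed.}
We claim that
\begin{equation}\label{eq:omitted}
 \E|w_jF_j|^2\le\kappa^2\lambda\delta H^{m-1}\qquad(0<t\le1).
\end{equation}
Under (i) this follows from \eqref{eq:w}, because \eqref{eq:f} and the
arithmetic--geometric mean inequality give
\[
 |F_j|^2\le\Bigl(\frac{mH}{m-1}\Bigr)^{m-1}\le eH^{m-1}.
\]
Under (ii) we have $|\theta_j|<1$, so no $f_j$ vanishes. Expanding the squares,
we find
\[
 \lambda|f_j|^2-t|w_j|^2=D\,(\lambda-t|\theta_j|^2)\ge\lambda(1-t)D.
\]
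Divide by $|f_j|^2$ and average. Since
$\E|f_j|^{-2}\ge1/\E|f_j|^2\ge1/H$ and $H-(1-t)D=\delta t$, we obtain
\[
 t\,\E\Bigl|\frac{w_j}{f_j}\Bigr|^2
 \le\lambda-\frac{\lambda(1-t)D}H=\frac{\lambda\delta t}H.
\]
Multiplying by $|F|^2/t$ and using $|F|^2\le H^m$ gives \eqref{eq:omitted}.

\step{Step 2. A differential inequality.}
Primes will denote derivatives in $t$. From $F'=-\sum_j\theta_jF_j$ and
$\lambda f_j-D\theta_j=-w_j$ we get
\begin{equation}\label{eq:derivative}
 D^{m+1}\Bigl(\frac F{D^m}\Bigr)'=DF'+m\lambda F
 =-\sum_{j=1}^mw_jF_j
 =-\sum_{j=1}^mw_jF_j\Bigl(1-\frac DHf_j\Bigr).
\end{equation}
The last equality holds because $\sum_jw_jF_jf_j=F\sum_jw_j=0$.
By \eqref{eq:f},
\[
 \E\Bigl|1-\frac DHf_j\Bigr|^2\le1-\frac{D^2}H=\frac{\lambda\delta t^2}H.
\]
Apply the Cauchy--Schwarz inequality to the last sum in \eqref{eq:derivative},
and use \eqref{eq:omitted}. The result is
\[
 \Bigl|\Bigl(\frac F{D^m}\Bigr)'\Bigr|
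 \le\kappa\,\frac{m\lambda\delta t\,H^{m/2-1}}{D^{m+1}}
 =\kappa\Bigl(\frac{H^{m/2}}{D^m}\Bigr)',
\]
where the equality comes from $\frac12DH'+\lambda H=\lambda\delta t$.
Both quotients equal $1$ at $t=0$. Integrating from $0$ to $t$ and multiplying
by $D^m$ proves \eqref{eq:comparison}.
\end{proof}

\section{The argument for degrees at least five}\label{sec:large}

In this section $m\ge4$. Set
\[
 A=\frac{1-\delta^m}{1-\delta},\qquad B=m\int_0^1H^{m/2-1}\dd t.
\]
Then
\begin{equation}\label{eq:AB}
 (m+1)\int_0^1D^m\dd t=1+\delta A,\qquad
 (m+1)\int_0^1H^{m/2}\dd t=1+\delta B.
\end{equation}
The first formula is a direct integration. The second follows by integrating
\[
 \bigl((t-1)H^{m/2}\bigr)'=(m+1)H^{m/2}-m\delta H^{m/2-1}.
\]

\begin{lem}\label{lem:scalar}
For $m\ge4$ and $0<\delta<1$,
\[
 B\le\frac85A\qquad\text{and}\qquad 2A-B\ge\frac12+\frac\delta6.
\]
\end{lem}

\begin{proof}
Put $\alpha=m/2\ge2$. The function $\varphi(x)=(\delta+\lambda x)^{\alpha-1}$
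is convex on $[0,1]$. Write
\[
 y=\varphi(0)=\delta^{\alpha-1}\le\delta,\qquad
 T=\alpha\int_0^1\varphi(x)\dd x=\frac{1-\delta^\alpha}{1-\delta}.
\]
In this notation, $A=(1+\delta y)T$ and $B=2\alpha\int_0^1\varphi(u^2)\dd u$.

\step{Step 1. An upper bound for $B$.}
Let $\ell$ be the affine function that agrees with $\varphi$ at $0$ and at
$9/16$. By convexity, $\varphi\le\ell$ on $[0,9/16]$ and $\varphi\ge\ell$ on
$[9/16,1]$. Hence
\[
 \int_0^1\Bigl(1-\frac43u\Bigr)\varphi(u^2)\dd u
 \le\int_0^1\Bigl(1-\frac43u\Bigr)\ell(u^2)\dd u=\frac y3,
\]
since $\int_0^1(1-\frac43u)\dd u=\frac13$ and
$\int_0^1(1-\frac43u)u^2\dd u=0$. As
$2\alpha\int_0^1u\,\varphi(u^2)\dd u=T$, this says that
\begin{equation}\label{eq:B}
 B\le\frac43T+\frac23\alpha y.
\end{equation}

\step{Step 2. The first inequality.}
Let $\eta=\sqrt y$. By Jensen's inequality,
$T\ge\alpha\bigl(\frac{1+\delta}2\bigr)^{\alpha-1}\ge\alpha\eta$, so
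\eqref{eq:B} gives $B\le\frac23(2+\eta)T$. Also $A\ge(1+\eta^4)T$, since
$\delta\ge y$. Therefore
\[
 \frac85A-B\ge\frac{2T}{15}\bigl(12\eta^4-5\eta+2\bigr)
 =\frac{2T}{15}\Bigl(12\bigl(\eta^2-\tfrac14\bigr)^2
 +5\bigl(\eta-\tfrac12\bigr)^2+\eta^2\Bigr)\ge0.
\]

\step{Step 3. The second inequality.}
By the mean value theorem,
\[
 T-1=\delta\,\frac{1-\delta^{\alpha-1}}{1-\delta}\ge(\alpha-1)y.
\]
Together with \eqref{eq:B}, this gives
\[
 2A-B\ge\frac23(T-\alpha y)+2\delta yT\ge\frac23(1-y)+2\delta y.
\]
The right-hand side is affine in $y$, so it suffices to check $y=0$ and
$y=\delta$. At these points it exceeds $\frac12+\frac\delta6$ by
$\frac16(1-\delta)$ and by $\frac16(1-5\delta+12\delta^2)$, respectively.
Both quantities are positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral} for $m\ge4$]
Lemma~\ref{lem:comparison} gives $\Rea F\ge(1+\kappa)D^m-\kappa H^{m/2}$.
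Integrating and using \eqref{eq:AB}, we obtain
\[
 \Rea S\ge1+\delta\bigl((1+\kappa)A-\kappa B\bigr).
\]
For $\kappa=5/3$, the expression in the outer parentheses equals
$\frac53(\frac85A-B)\ge0$, which proves (i). For $\kappa=1$, it equals
$2A-B\ge\frac12+\frac\delta6$, and (ii) follows from \eqref{eq:exp}.
\end{proof}

\section{Coefficient bounds for the small degrees}\label{sec:small}

With at most three factors, the integral can simply be expanded.

\begin{proof}[Proof of Proposition~\ref{prop:integral} for $m\le3$]
Put
\[
 \xi_j=1-\theta_j=\delta-w_j,\qquad b=\E|\xi_j|^2,\qquad W=\E(\Rea w_j)^2.
\]
By \eqref{eq:w}, $b=\delta^2+\E|w_j|^2\le\delta^2+\lambda\delta=\delta$. Thus
\[
 W\le b\le\delta,\qquad\Rea\E w_j^2=2W-\E|w_j|^2=2W-b+\delta^2.
\]

\step{Step 1. A bound common to $m=1,2,3$.}
Write $f_j=(1-t)+t\xi_j$ and expand the product. The beta integral gives
$S=\sum_{k=0}^me_k/\binom mk$, where $e_k$ is the $k$th elementary symmetric
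function of the $\xi_j$. Here $e_0=1$, $e_1=m\delta$, and, when $m\ge2$,
\[
 \frac{e_2}{\binom m2}=\delta^2-\frac{\E w_j^2}{m-1}.
\]
Consequently
\[
 \Rea S=
 \begin{cases}
 1+\delta,&m=1,\\
 1+\delta-W+(b-W),&m=2,\\
 1+\delta-W+\frac12(b+\delta^2)+\Rea(\xi_1\xi_2\xi_3),&m=3.
 \end{cases}
\]
For $m=3$, we have
$|\xi_1\xi_2\xi_3|\le b^{3/2}\le\delta\sqrt b\le\frac12(b+\delta^2)$.
In all three cases, therefore,
\begin{equation}\label{eq:small}
 \Rea S\ge1+\delta-W.
\end{equation}
Since $W\le\delta$, this proves (i).

\step{Step 2. The pointwise hypothesis.}
Under (ii), the numbers $d_j=\sqrt\lambda-\Rea\theta_j$ are nonnegative. Their
mean is $d=\sqrt\lambda-\lambda$ and their variance is $W$. From
$\sum_jd_j^2\le(\sum_jd_j)^2$ we get $W\le(m-1)d^2\le2d^2$. Now $d\le1/4$, and
$2d\le\delta$ because $\delta-2d=(1-\sqrt\lambda)^2$. Hence $W\le\delta/4$.
By \eqref{eq:small} and \eqref{eq:exp},
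$\Rea S\ge1+3\delta/4\ge e^{\delta/2}$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{prop}\label{prop:rigid}
If $(P,a)$ is a normalized pair, then $P(z)=z^n-a^n$.
\end{prop}

\begin{proof}
We first show that $|\mu|^2=s$, by applying Lemma~\ref{lem:upper} and
Proposition~\ref{prop:integral} to $\theta_j=hq_j$ for a suitable $h$. As
before, $\lambda$ is the mean of the $\theta_j$ and $\delta=1-\lambda$.

\step{Step 1. $s<m/n$.}
Take $h=\bar\mu/s$. Then $\lambda=|\mu|^2/s\in[0,1]$ and
$\E|\theta_j|^2=s|h|^2=\lambda$, so Proposition~\ref{prop:integral}(i) gives
$|S|\ge1$. Multiply \eqref{eq:upper} by $s$ and use \eqref{eq:moment-one}:
\[
 n-\delta=\lambda+m\le n\bigl(s+(1-s)\lambda\bigr)=n-n(1-s)\delta.
\]
Since $n(1-s)>1$, this forces $\delta=0$, that is, $|\mu|^2=s$.

\step{Step 2. $s\ge m/n$.}
Take $h=\bar\mu$. Then $\lambda=|\mu|^2=|h|^2\in[0,1]$ and
$|\theta_j|^2\le\lambda$ for all $j$, so Proposition~\ref{prop:integral}(ii)
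gives $|S|\ge e^{\delta/2}$. By \eqref{eq:upper} and \eqref{eq:moment-two},
\[
 1-\delta+\frac ms\,e^{\delta/m}\le n+\frac{m(1-s)}s=1+\frac ms.
\]
Hence $e^{\delta/m}-1\le s\delta/m\le\delta/m$, which again forces $\delta=0$.
Then $1=|\mu|^2\le s\le1$.

\smallskip
In both ranges, $\E|q_j-\mu|^2=s-|\mu|^2=0$. So the critical points all
coincide, and by \eqref{eq:critical} they are all zero. Thus
$P'(z)=nz^{n-1}$, and $P(a)=0$ gives $P(z)=z^n-a^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $P$ is a constant multiple of $(z-c)^n-\omega$. Then $c$ is
both the centroid of the zeros and the only critical point, and every zero is
at distance $|\omega|^{1/n}=\sigma_2(P)$ from it. So \eqref{eq:main} holds with
equality, and taking $\omega\ne0$ shows that the bound is sharp.

Now let $P$ be any other polynomial of degree $n$. Its zeros do not all
coincide, so $\sigma_2(P)>0$. If every critical point were at distance at least
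$\sigma_2(P)$ from $a$, the normalization \eqref{eq:normalization} would produce
a normalized pair. By Proposition~\ref{prop:rigid}, $P$ would then have the
form just excluded. Hence \eqref{eq:main} holds with strict inequality.
\end{proof}

\begin{thebibliography}{KPPSS11}

\bibitem[An26]{An26}
S.~An,
\emph{The statistical laws of polynomial differentiation: H\"older duality and
a sharp quadratic inequality beyond Sendov's conjecture},
preprint. \arxiv{2612.49545}.

\bibitem[BM26]{BM26}
J.~A.~Borrego-Morell,
\emph{An elementary proof of Sendov's conjecture via the polar--origin
inequalities},
preprint, 2026. \arxiv{2611.37234}.

\bibitem[BF26]{BF26}
L.~Bouthat and S.~Fallat,
\emph{A proof of Borcea's quadratic variance conjecture},
preprint, 2026. \arxiv{2610.12499}.

\bibitem[KPPSS11]{KPPSS11}
D.~Khavinson, R.~Pereira, M.~Putinar, E.~B.~Saff, and S.~Shimorin,
\emph{Borcea's variance conjectures on the critical points of polynomials},
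in \emph{Notions of positivity and the geometry of polynomials},
Trends Math., Birkh\"auser, Basel, 2011, pp.~283--309.

\bibitem[Mal05]{Mal05}
S.~M.~Malamud,
\emph{Inverse spectral problem for normal matrices and the Gauss--Lucas
theorem},
Trans. Amer. Math. Soc. \textbf{357} (2005), no.~10, 4043--4064.

\bibitem[Maz26]{Maz26}
L.~Mazur,
\emph{A computer-assisted proof of Sendov's conjecture},
ProofAtlas, August~5, 2026.

\bibitem[Per03]{Per03}
R.~Pereira,
\emph{Differentiators and the geometry of polynomials},
J. Math. Anal. Appl. \textbf{285} (2003), no.~1, 336--348.

\bibitem[PR72]{PR72}
D.~Phelps and R.~S.~Rodriguez,
\emph{Some properties of extremal polynomials for the Ilieff conjecture},
Kodai Math. Sem. Rep. \textbf{24} (1972), no.~2, 172--175.

\bibitem[Tao26]{Tao26}
T.~Tao,
\emph{A digestion of the proof of Sendov's conjecture},
What's New, August~12, 2026.

\bibitem[Zha26a]{Zha26a}
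T.~Zhang,
\emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang inequality},
preprint, 2026. \arxiv{2609.19126}.

\bibitem[Zha26b]{Zha26b}
T.~Zhang,
\emph{Borcea's $2$-variance conjecture},
preprint, 2026. \arxiv{2610.02035}.

\end{thebibliography}
\end{document}
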